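\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\cycl}{cycl}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\title[A short proof for $\Delta$-activities]{A short proof that
$\Delta$-activities describe the Tutte polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Courtiel proved that every decision tree $\Delta$ on the edges of a connected
graph defines an activity which describes the Tutte polynomial. We give a short
proof of this theorem, directly from the subgraph definition of the polynomial.
The key observation is that when an interval of subgraphs contains only one
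spanning tree, this alone determines the weight of each of its members. The
proof needs neither Tutte's recurrence nor fundamental cycles and cocycles.
\end{abstract}

\maketitle

\section{Introduction}

The Tutte polynomial of a connected graph $G$ records how many spanning
subgraphs have a given number of components and a given number of independent
cycles. Tutte \cite{tutte} discovered that this sum over all subgraphs can be
condensed into a sum over the spanning trees,
\begin{equation}\label{eq:main}
T_G(x,y)=\sum_{T\text{ spanning tree of }G}x^{|\I(T)|}\,y^{|\E(T)|},
\end{equation}
where $\I(T)$ and $\E(T)$ are sets of \emph{active} edges, lying respectively
inside and outside $T$. His active edges come from an order on the edges. Other
notions of activity come from a depth-first search (Gessel and Sagan \cite{gs})
or from an embedding (Bernardi \cite{bernardi}).

Courtiel \cite{courtiel} showed that these notions are instances of a single
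one, the \emph{$\Delta$-activity}, in which a decision tree $\Delta$ chooses
the next edge to be examined. His central theorem states that \eqref{eq:main}
holds for every $\Delta$. As Backman's survey \cite{backman} points out, the
construction and the expansion go back to Gordon and McMahon \cite{gm}, who
extended work of Gordon and Traldi \cite{gt}.

There are two proofs in \cite{courtiel}. One is an induction built on Tutte's
deletion--contraction recurrence. The other follows Crapo \cite{crapo}: it
partitions the subgraphs into intervals, and then computes the weight of an
interval by attaching a cycle or a cocycle to each active edge. For a fixed
order, Dawson \cite{dawson} extended Crapo's partition to arbitrary families of
sets, and Las Vergnas \cite{lv} and Gioan \cite{gioan} derived expansions from
it.

The aim of this paper is to simplify the proof. We keep Crapo's plan, but we
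obtain the weights without examining the active edges at all. Let $S$ belong to
the interval of a spanning tree $T$. Break the cycles of $S$ by removing edges
that are not in $T$, then connect its components by adding edges of $T$. The
result is a spanning tree in the same interval, so it must be $T$. Hence the
numbers of edges added and removed, which are the two exponents in the weight
of $S$, are $|T\setminus S|$ and $|S\setminus T|$. The binomial theorem then
gives \eqref{eq:main}.

The fact that the partition suffices has been noticed before. It is stated
without proof in a footnote of \cite[Section~8.3]{courtiel}, where it is
credited to Vincent Delacroix. In the same spirit, Byrne and Fulcher \cite{bf}
recover the Tutte polynomial of a matroid from any of its ``Tutte partitions''.
Our contribution is to prove this fact by the elementary argument above, and to
base a complete proof of the theorem on it.

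The paper is organized as follows. Section~\ref{s:def} gives the definitions.
Section~\ref{s:proof} contains the theorem and the whole of its proof, which
quotes no result about the Tutte polynomial. Section~\ref{s:back} compares it
with the earlier proofs, and Section~\ref{s:final} lists some by-products.

\section{Definitions and notations}\label{s:def}

\subsection{Graphs, subgraphs, intervals}

Throughout, $G=(V,E)$ is a finite connected graph with at least one edge. Loops
and multiple edges are allowed. A \emph{subgraph} always has vertex set $V$,
and is regarded as a subset of $E$. We write $S\ominus S'$ for the symmetric
difference of two subgraphs, and $[A,B]$ for the \emph{interval}
$\{S : A\subseteq S\subseteq B\}$.

An \emph{isthmus} of a connected graph is an edge whose deletion disconnects
it. A spanning tree contains every isthmus and no loop. If we contract a set
$C$ of edges of $G$ and delete some other edges, the vertices of the resulting
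graph are the connected components of $C$.

\subsection{The Tutte polynomial}

Let $\cc(S)$ be the number of connected components of a subgraph $S$, and let
$\cycl(S)=\cc(S)+|S|-|V|$ be its \emph{cyclomatic number}, which vanishes
exactly when $S$ is a forest. The \emph{Tutte polynomial} of $G$ is
\begin{equation}\label{eq:def}
T_G(x,y)=\sum_{S\subseteq E}(x-1)^{\cc(S)-1}\,(y-1)^{\cycl(S)}.
\end{equation}
The term indexed by $S$ is called the \emph{weight} of $S$.

\subsection{Decision trees and $\Delta$-activity}

The following definitions are those of \cite[Section~4]{courtiel}. A
\emph{decision tree} for $G$ is a perfect binary tree $\Delta$ whose nodes are
labelled by edges of $G$, so that every edge occurs exactly once on each path
from the root to a leaf.

\medskip
\noindent\textbf{Algorithm.} The input is a subgraph $S$. Set $H=G$ and start
at the root of $\Delta$. At a node with label $e$, make the following move.
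\begin{itemize}
\item If $e$ is an isthmus of $H$, contract it. If it is a loop of $H$, delete
it. In both cases $e$ is declared \emph{active}.
\item Otherwise $e$ is \emph{inactive}. Contract it if $e\in S$, and delete it
if $e\notin S$.
\end{itemize}
Go to the left child after a deletion and to the right child after a
contraction. Stop when $H$ has no edge left.

\medskip
The sequence of moves is the \emph{run} of $S$, and $\Act(S)$ is the set of
edges declared active during this run. For a spanning tree $T$, we set
\[
\I(T)=\Act(T)\cap T,\qquad \E(T)=\Act(T)\setminus T.
\]
The map $T\mapsto\Act(T)$ is the \emph{$\Delta$-activity}.

\section{The expansion of the Tutte polynomial}\label{s:proof}

\begin{theo}[{\cite[Theorem~4.1]{courtiel}}]\label{th:main}
For every connected graph $G$ and every decision tree $\Delta$ for $G$,
\[
T_G(x,y)=\sum_{T\text{ spanning tree of }G}x^{|\I(T)|}\,y^{|\E(T)|}.
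\]
\end{theo}

We need two lemmas. The first one does not involve the algorithm.

\begin{lem}\label{l:weight}
Let $S$ be a subgraph and $T$ a spanning tree. If $T$ is the only spanning tree
in $[S\cap T,\,S\cup T]$, then
\[
\cc(S)-1=|T\setminus S|\qquad\text{and}\qquad\cycl(S)=|S\setminus T|.
\]
\end{lem}

\begin{proof}
Start from $S$. While there is a cycle, remove from it an edge that is not in
$T$; there is one, since $T$ is acyclic. The components do not change, so we
reach a forest after $\cycl(S)$ removals. While this forest is disconnected,
add an edge of $T$ joining two of its components; there is one, since $T$ is
connected. After $\cc(S)-1$ additions we reach a spanning tree. It lies in
$[S\cap T,\,S\cup T]$, so it is $T$. Thus the removed edges form $S\setminus T$
and the added edges form $T\setminus S$.
\end{proof}

To each spanning tree $T$ we attach the interval
\[
J_T=[\,T\setminus\I(T),\;T\cup\E(T)\,]=\{S : S\ominus T\subseteq\Act(T)\}.
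\]

\begin{lem}\label{l:part}
Every subgraph $S$ belongs to $J_T$ for exactly one spanning tree $T$.
\end{lem}

\begin{proof}
The algorithm consults its input only at inactive edges, where the move records
the answer. So a change of input preserves the run if and only if it affects
only active edges. In particular, $S\in J_T$ means that $T$ has the same run as
$S$.

Let $C$ be the set of edges contracted in the run of $S$. It agrees with $S$ on
the inactive edges, so it has the same run. It is acyclic, because no loop is
ever contracted. It is connected, because no isthmus is ever deleted, so that
$H$ ends as a single vertex. Hence $C$ is a spanning tree and $S\in J_C$.

For uniqueness, run the algorithm on a spanning tree $T$. As long as
$T\cap E(H)$ is a spanning tree of $H$, it contains every isthmus and no loop
of $H$. The current edge is therefore contracted if it is in $T$ and deleted
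otherwise, and $T\cap E(H)$ remains a spanning tree of $H$. So the contracted
edges are exactly those of $T$. If $T$ has the same run as $S$, then $T=C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{l:part}, the intervals $J_T$ partition the set of subgraphs.
Every spanning tree lies in its own interval, so $T$ is the only spanning tree
in $J_T$. If $S\in J_T$, then $[S\cap T,\,S\cup T]\subseteq J_T$, and
Lemma~\ref{l:weight} applies. Thus \eqref{eq:def} becomes
\[
T_G(x,y)=\sum_T\ \sum_{S\in J_T}(x-1)^{|T\setminus S|}\,(y-1)^{|S\setminus T|}.
\]
As $S$ ranges over $J_T$, the sets $T\setminus S$ and $S\setminus T$ range
independently over the subsets of $\I(T)$ and of $\E(T)$. By the binomial
theorem, the inner sum is $x^{|\I(T)|}\,y^{|\E(T)|}$.
\end{proof}

\noindent\textbf{Example.} As in \cite{courtiel}, let $G$ be a triangle with
edges $a,b,c$, together with an edge $d$ parallel to $a$. Label the root of
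$\Delta$ by $c$. Let every branch of the left subtree read $b,a,d$, and every
branch of the right subtree read $d,b,a$. Writing sets as words, we obtain the
following table.
\[
\begin{array}{c|ccccc}
T & bd & ab & ac & bc & cd\\ \hline
\Act(T) & bd & bd & a & a & ab\\
J_T & [\emptyset,bd] & [a,abd] & [c,ac] & [bc,abc] & [cd,abcd]\\
\text{total weight of }J_T & x^2 & xy & x & y & y^2
\end{array}
\]
For instance, $S=ad$ lies in the interval of $T=ab$. Removing $d$ breaks its
cycle and adding $b$ connects it, in accordance with its weight $(x-1)(y-1)$.

\section{Back to the earlier proofs}\label{s:back}

\subsection{The proof by induction}

This proof \cite[Section~4.3]{courtiel} is brief once Tutte's recurrence is
granted, but the recurrence is where the weights are handled. Starting from
\eqref{eq:def}, it has two stages. The first establishes the recurrence, by
following $\cc$ and $\cycl$ through the deletion or contraction of a loop, of
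an isthmus, and of any other edge. The second is an induction over pairs
$(G,\Delta)$, which goes through the same three cases for the right-hand side
of \eqref{eq:main}. It requires the facts that activities pass to minors
\cite[Lemma~4.3]{courtiel} and that the run of a spanning tree contracts
exactly its edges \cite[Proposition~4.2]{courtiel}.

Of these ingredients, Section~\ref{s:proof} retains only the last, which is the
final paragraph of the proof of Lemma~\ref{l:part}. Both case analyses
disappear. The pair $(G,\Delta)$ stays fixed, and no weight or polynomial is
ever computed in a minor.

\subsection{The proof by intervals}

This proof \cite[Section~6]{courtiel} is the closest to ours. Its first half is
the partition \cite[Theorem~6.3]{courtiel}, which is our Lemma~\ref{l:part}.
There we have only condensed Courtiel's argument.

The saving is in the second half, which in \cite{courtiel} takes four steps.
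The algorithm is shown to be equivalent to a variant that leaves the active
edges in place (Proposition~4.4). A backward induction along this variant
produces a cycle or a cocycle through each active edge (Lemma~5.2). These give
the effect of adding or removing one active edge (Lemma~6.5), and the result is
iterated (Proposition~6.6). Lemma~\ref{l:weight} replaces this whole chain.

\section{Final comments}\label{s:final}

\subsection{Other descriptions of the Tutte polynomial}

For any subgraph $S$, let $\I(S)$ and $\E(S)$ be the sets of active edges that
its run respectively contracts and deletes. For spanning trees this agrees with
the earlier notation, by the proof of Lemma~\ref{l:part}. We recover the
four-variable expansion of Gordon and McMahon (see \cite{backman}).

\begin{cor}
For every decision tree,
\[
T_G(s+u,\,t+v)=\sum_{S\subseteq E}
s^{|\I(S)\cap S|}\,u^{\cc(S)-1}\,t^{|\E(S)\setminus S|}\,v^{\cycl(S)}.
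\]
\end{cor}

\begin{proof}
A subgraph $S\in J_T$ has the same run as $T$, so $\I(S)=\I(T)$ and
$\E(S)=\E(T)$. By Lemma~\ref{l:weight}, the exponents of $u$ and $v$ are
$|\I(T)\setminus S|$ and $|\E(T)\cap S|$. Hence $J_T$ contributes
$(s+u)^{|\I(T)|}(t+v)^{|\E(T)|}$, and Theorem~\ref{th:main} applies.
\end{proof}

Taking $(s,u,t,v)$ equal to $(1,x-1,y,0)$, to $(x,0,1,y-1)$ and to
$(\frac x2,\frac x2,\frac y2,\frac y2)$ gives the three formulas of
\cite[Proposition~6.7]{courtiel}.

\subsection{Matroids}

The proof applies to a matroid with rank function $r$, with bases in place of
spanning trees and with exponents $r(E)-r(S)$ and $|S|-r(S)$ in \eqref{eq:def}.

For Lemma~\ref{l:weight}, extend $S\cap T$ to a maximal independent subset $F$
of $S$, then extend $F$ to a basis using elements of $T$. This basis must be
$T$. So $F=S\cap T$ and $r(S)=|S\cap T|$, which gives both exponents.

In Lemma~\ref{l:part}, only the reason why $C$ is a basis changes. Read the run
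backwards from the empty matroid. Since no loop was contracted and no isthmus
was deleted, $C\cap E(H)$ is a basis of $H$ at every step.

\subsection{Activities without a decision tree}

The proof of Theorem~\ref{th:main} uses $\Delta$ only through
Lemma~\ref{l:part}. It therefore also establishes the remark of Delacroix
mentioned in the introduction.

\begin{cor}\label{c:any}
Let $\psi$ assign a set of edges to each spanning tree of $G$. If the intervals
$[T\setminus\psi(T),\,T\cup\psi(T)]$ partition the set of subgraphs, then
\eqref{eq:main} holds with $\I(T)=\psi(T)\cap T$ and
$\E(T)=\psi(T)\setminus T$.
\end{cor}

Courtiel conjectured that every such $\psi$ is a $\Delta$-activity, and
T\'othm\'er\'esz \cite{toth} found that this fails. Here is a counterexample,
for which we claim no novelty, on the graph of our example.
\[
\begin{array}{c|ccccc}
T & bd & ab & ac & bc & cd\\ \hline
\psi(T) & b & bd & b & bc & ab\\
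\text{interval} & [d,bd] & [a,abd] & [ac,abc] & [\emptyset,bc] & [cd,abcd]
\end{array}
\]
These five intervals partition the sixteen subgraphs, and every edge belongs to
some $\psi(T)$. But the graph has no loop and no isthmus, so the label of the
root of a decision tree is never active. Hence $\psi$ is not a
$\Delta$-activity, and Corollary~\ref{c:any} covers strictly more activities
than Theorem~\ref{th:main}.

\end{document}
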